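\documentclass[12pt,oneside]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}

\title[Almost laws of exponent one]{Almost laws of exponent one for $\SO(3)$\\ with a generator of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yehuda constructed almost laws for $\SO(3)$ of length $\ell$ and error $\exp(-c\ell^\delta)$, where $\delta=0.879\ldots$. Let $m$ be even and not a power of two. We construct words that keep this bound, are non-trivial modulo $b^m$, and have error $\exp(-c\ell)$ on all pairs $(A,B)$ with $B^m=I$. The latter rate is optimal. For unrestricted pairs we do not improve $\delta$.

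We also improve Yehuda's bound for single-qubit compilation. For every universal inverse-closed gate set, $N$ bits of precision can be reached in polynomial time with $\eta N^{1/\delta}$ gates, for any $\eta>0$ and all large $N$. For a class of gate sets that includes Clifford$+T$, we obtain $N^{1+o(1)}$ gates, deterministically and with no unproved hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

An $\varepsilon$-almost law for a compact group is a non-trivial word in $F_2=\langle a,b\rangle$ all of whose values lie within $\varepsilon$ of the identity. For unitary groups such words exist by a theorem of Thom \cite{Thom}. Following work with Thom \cite{ET}, Elkasapy \cite{Elkasapy} obtained error $\exp(-c\ell^{0.694\ldots})$ at length $\ell$. For $\SO(3)$ with the operator norm, Yehuda \cite[Theorem~1.1]{Yehuda} proved that the least length of an $\varepsilon$-almost law satisfies
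\begin{equation}\label{eq:yehuda}
 L_{\SO(3)}(\varepsilon)\ll(\log(1/\varepsilon))^{1/\delta},
 \qquad \delta=\log_2x_0=0.879\ldots,
\end{equation}
where $x_0$ is the real root of $x^3=x^2+x+1$. This is the best bound we know of. In the other direction, Keren \cite{Keren} showed that a non-trivial word of length $\ell$ in $[F_2,F_2]$ vanishes at the identity to order at most $\ell/2$.

We reach the optimal exponent $1$ when one of the two rotations has a suitable finite order. This falls short of improving $\delta$ for all pairs, which remains open. Proposition~\ref{prop:barrier} shows why our method does not extend to that case.

\subsection{Main results}

On pairs with $B^m=I$ the word $b^m$ is an exact law, so non-triviality must be measured in
\[
 \Gamma_m=\langle a,b\mid b^m\rangle=\Z*\Z/m.
\]
Let $L_m(\varepsilon)$ be the least length of a word $W$ that is non-trivial in $\Gamma_m$ and satisfies $\|W(A,B)-I\|\le\varepsilon$ for all $A,B\in\SO(3)$ with $B^m=I$. The elements $a$ and $bab^{-1}$ freely generate a subgroup of $\Gamma_m$, so \eqref{eq:yehuda} gives $L_m(\varepsilon)\ll(\log(1/\varepsilon))^{1.137\ldots}$.

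\begin{theorem}\label{thm:main}
Let $m$ be even and not a power of two. There is $c=c(m)>0$ such that, for every sufficiently large $\ell$, some word $W\in F_2$ of length at most $\ell$ is non-trivial in $\Gamma_m$ and satisfies
\begin{align}
 \|W(A,B)-I\|&\le\exp(-c\ell^\delta)&&\text{for all }A,B\in\SO(3),\label{eq:all}\\
 \|W(A,B)-I\|&\le\exp(-c\ell)&&\text{for all }A,B\in\SO(3)\text{ with }B^m=I.\label{eq:torsion}
\end{align}
The second estimate is optimal: as $\varepsilon\to0$,
\[
 L_m(\varepsilon)\asymp_m\log(1/\varepsilon).
\]
\end{theorem}

Estimate \eqref{eq:all} is inherited from \eqref{eq:yehuda}. The determination of $L_m$ does not use it.

The second result concerns the Solovay--Kitaev problem. Yehuda's words, used in Kuperberg's algorithm \cite{Kuperberg}, give $N$ bits of precision with $O(N^\kappa)$ gates for every $\kappa>1/\delta$. We go below this threshold.

\begin{theorem}\label{thm:compile}
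Let $\mathcal A=\mathcal A^{-1}\subset\SU(2)$ be finite and generate a dense subgroup $\Lambda$. Consider the task of finding, given $g\in\SU(2)$ and $N$, an $\mathcal A$-word $V$ with $\|V-g\|\le2^{-N}$.
\begin{enumerate}
\item[(a)] For every $\eta>0$ there is a deterministic polynomial-time algorithm whose output has length at most $\eta N^{1/\delta}$ for all large $N$.
\item[(b)] Suppose that a dense subgroup of $\Lambda$ is normalized by an element $R\in\SU(2)$ whose image in $\SO(3)$ has order $2n$, with $n\ge3$ odd. Then there is a deterministic polynomial-time algorithm whose output has length at most
\[
 N\exp\bigl(O(\sqrt{\log N})\bigr).
\]
\end{enumerate}
The hypothesis of {\rm(b)} holds for every gate set containing the Clifford$+T$ gates or the $V$-basis.
\end{theorem}

In (b), $R$ need not belong to $\Lambda$. For Clifford$+T$ and the $V$-basis, number-theoretic algorithms such as \cite{RS} reach length $O(N)$, but they are randomized and their analysis relies on unproved hypotheses; see \cite[Section~2.2]{Kuperberg}.

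\subsection{Outline of the construction}

Let $\sigma$ be conjugation by a rotation of order $2n$. We use a product $\Phi(u)$ of $n$ factors $\sigma^e(u)^{\pm1}$ that raises the off-diagonal entry of $u$ to the $n$th power in absolute value. Under iteration, the length and the number of bits of accuracy therefore grow at the same rate.

Identities of this kind are known in quantum search. The case $n=3$ is Grover's $\pi/3$ recursion \cite{Grover}, a version for $n=5$ appears in \cite{RG}, and sequences of every odd length appear in \cite{TV,YLC}. We include a short proof, modelled on Chambers' argument for the Harper equation \cite{Chambers}. Our contribution lies in the consequences. In particular, $\Phi$ needs only the automorphism $\sigma$, just as Yehuda's recursion needs only two half-turn automorphisms, and arithmetic groups supply such a $\sigma$ on a subgroup of finite index.

\subsection{Geometric viewpoint}

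To first order, the off-diagonal entries of a product of small rotations add as vectors in a plane. A half-turn makes two such vectors cancel. A symmetry of order six arranges three of them in an equilateral triangle. The linear term then vanishes, there is no quadratic term by parity, and only the cubic term is left.

\section{Axial normal form}

Identify $\SU(2)$ with the unit quaternions and $\C$ with $\R+\R\ii$. Write
\[
 u=\alpha(u)+\beta(u)\jj,\qquad \alpha(u),\beta(u)\in\C,
\]
and recall that $\jj z=\bar z\jj$ for $z\in\C$. If $u$ covers $U\in\SO(3)$, then
\[
 \|U-I\|=2|\im u|\le2|u-1|.
\]
Our convention is $[u,y]=uyu^{-1}y^{-1}$.

\begin{lemma}\label{lem:normal}
Let $u=\alpha+\beta\jj$ be a unit quaternion. There are unit complex numbers $k_1,k_2$ with $u=k_1(|\alpha|+|\beta|\jj)k_2$. For every unit $y\in\C$,
\[
 yuy^{-1}=\alpha+y^2\beta\jj,\qquad
 |[u,y]-1|=2|\im y|\,|\beta|,\qquad
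 \beta([u,y])=(1-y^2)\alpha\beta.
\]
\end{lemma}

\begin{proof}
For real $c,s$ we have $k_1(c+s\jj)k_2=ck_1k_2+sk_1\bar k_2\jj$, and the two phases can be prescribed independently. The first displayed formula is immediate. The second follows from $uy-yu=(\bar y-y)\beta\jj$. For the third, expand $[u,y]=(\alpha+\beta\jj)(\bar\alpha-y^2\beta\jj)$.
\end{proof}

\section{Cyclic symmetries}

Fix an odd integer $n=2h+1\ge3$. Products are ordered by increasing index.

\begin{lemma}\label{lem:chambers}
Let $q\in\C$ be a primitive $n$th root of unity, let $c\in\R$, and put
\[
 T(z)=\prod_{l=-h}^{h}(zq^l+c\jj),\qquad z\in\C.
\]
Then $\alpha(T(z))=z^n$ for real $z$.
\end{lemma}

\begin{proof}
A term of the expanded product contributes to $\alpha(T)$ only if it has an even number of factors $c\jj$. Thus $\re T(z)$ is a combination of monomials $z^i\bar z^j$ with $i+j$ odd and at most $n$.

Replacing $z$ by $qz$ permutes the factors cyclically, so it preserves $\re T$. Hence $n$ divides $i-j$ in every monomial that occurs. As $i-j$ is odd, this forces $i+j=n$. Only the term with no factor $c\jj$ has this degree, so $\re T(z)=\re z^n$.

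The map $y\mapsto\ii\bar y\ii^{-1}$ reverses products and changes the sign of the $\ii$-coordinate only. For real $z$ it exchanges the factors with indices $l$ and $-l$, so it fixes $T(z)$. The $\ii$-coordinate of $T(z)$ is therefore zero.
\end{proof}

For $0\le l<n$, put $f_l=(-1)^l(l-h)$, and let $e_l\in\{0,\dots,2n-1\}$ be congruent to $2f_l+nl$ modulo $2n$. Given an automorphism $\sigma$ of a group, define
\begin{equation}\label{eq:Phi}
 \Phi(u)=\prod_{l=0}^{n-1}\sigma^{e_l}(u)^{(-1)^l}.
\end{equation}
For $n=3$ this is $\sigma^4(u)\,\sigma^3(u)^{-1}\sigma^2(u)$.

\begin{proposition}\label{prop:power}
Let $\sigma$ be conjugation by a unit $R\in\C$ that covers a rotation of order $2n$. Then
\[
 |\beta(\Phi(u))|=|\beta(u)|^n\qquad\text{for all }u\in\SU(2).
\]
\end{proposition}

\begin{proof}
Write $u=k_1gk_2$ with $g=c+s\jj$ and $s=|\beta(u)|$. Since $\sigma$ fixes $k_1,k_2$ and the exponents in \eqref{eq:Phi} alternate, $\Phi(u)=k_1\Phi(g)k_2$. It suffices to treat $g$.

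The number $R^2$ is a primitive $2n$th root of unity. So $R^{2n}=-1$, and $q=R^4$ is a primitive $n$th root of unity. By Lemma~\ref{lem:normal}, $\sigma^{e_l}(g)=c+(-1)^lsq^{f_l}\jj$, and hence
\[
 \Phi(g)=\prod_{l=0}^{n-1}(c+sq^{f_l}\jj).
\]
On the other hand, $-sq^{l-h}+c\jj=(c+sq^{l-h}\jj)\jj$. Move the $n$ trailing factors $\jj$ in $T(-s)$ to the right. This replaces $q^{l-h}$ by its complex conjugate exactly when $l$ is odd, so $T(-s)=\Phi(g)\jj^n$. Since $n$ is odd, Lemma~\ref{lem:chambers} gives
\[
 |\beta(\Phi(g))|=|\alpha(T(-s))|=s^n.\qedhere
\]
\end{proof}

\section{The seed word and the recursion}

Write $m=2nd$ with $n\ge3$ odd, and let $p_1,\dots,p_r$ be the primes dividing $m$. Let $\sigma$ be conjugation by $b^d$ in $F_2$. Define
\[
 u_0=aba^{-1},\qquad u_{k+1}=\Phi(u_k),\qquad
 U_k=[\,\cdots[[u_k,b^{m/p_1}],b^{m/p_2}],\dots,b^{m/p_r}].
\]

\begin{proposition}\label{prop:words}
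The word $U_k$ has length $O_m(n^k)$ and is non-trivial in $\Gamma_m$. For all $A,B\in\SO(3)$ with $B^m=I$,
\[
 \|U_k(A,B)-I\|\le2^{r+1}\bigl(\cos(\pi/m)\bigr)^{n^k}.
\]
\end{proposition}

\begin{proof}
Each application of $\Phi$ multiplies the length by at most $n$ and adds at most $2nm$ letters. This gives the length bound.

If the order of $B$ is a proper divisor of $m$, then $B^{m/p_i}=I$ for some $i$, and $U_k(A,B)=I$. Suppose that the order is $m$. Lift $A,B$ to quaternions and choose coordinates so that $b=e^{\pi\ii j/m}$ with $\gcd(j,m)=1$. Then $j\not\equiv m/2\pmod m$, so
\[
 |\beta(u_0)|\le|\im u_0|=|\im b|\le\cos(\pi/m).
\]
Proposition~\ref{prop:power} applies with $R=b^d$ and gives $|\beta(u_k)|=|\beta(u_0)|^{n^k}$. By Lemma~\ref{lem:normal}, each of the $r$ commutators satisfies
\[
 |\beta([u,y])|\le|[u,y]-1|\le2|\beta(u)|.
\]
The estimate follows.

For non-triviality, keep this $b$ and choose $a$ with $0<|\beta(u_0)|<2^{-r}$. Then $0<|\beta(u_k)|<2^{-r}$, and $|\beta|$ stays below $1$ through all $r$ commutators. Each $y=b^{m/p_i}$ has $y^2\ne1$. The last formula of Lemma~\ref{lem:normal} now shows that $\beta(U_k)\ne0$. Thus $U_k$ has a non-trivial image under a homomorphism $\Gamma_m\to\SO(3)$.
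\end{proof}

\section{From the recursion to optimal almost laws}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Construction.} By \eqref{eq:yehuda}, for large $k$ there is a non-trivial word of length at most $n^k$ with error at most $\exp(-c_1n^{k\delta})$ on all of $\SO(3)^2$. Let $Y_k$ be its value at $(a,bab^{-1})$. This word satisfies the same estimate and is non-trivial in $\Gamma_m$.

We claim that, for some $g\in\{1,a,b\}$, the word
\[
 W=[Y_k,gU_kg^{-1}]
\]
is non-trivial in $\Gamma_m$. In a free product of cyclic groups, centralizers of non-trivial elements are cyclic, so commuting non-trivial elements have the same centralizer. If all three choices failed, the centralizer of $U_k$ would be normalized by $a$ and $b$. But $\Z*\Z/m$ has no non-trivial cyclic normal subgroup.

The length of $W$ is at most $C_mn^k$. Take the largest $k$ with $C_mn^k\le\ell$. For rotations $X,Y$ we have
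\[
 \|[X,Y]-I\|\le2\min\{\|X-I\|,\|Y-I\|\}.
\]
So \eqref{eq:all} follows from the bound for $Y_k$, and \eqref{eq:torsion} follows from Proposition~\ref{prop:words}. That proposition also gives $L_m(\varepsilon)\ll_m\log(1/\varepsilon)$.

\emph{Lower bound.} Fix $B$ of order $m$ and a unit vector $v$ at angle $\pi/4$ to its axis. Then $B^ev\ne\pm v$ for $0<e<m$. Use a basis of $\C^2$ in which rotations about $v$ lift to
\[
 a(t)=\operatorname{diag}(e^{it},e^{-it}).
\]
If $b$ lifts $B$, then none of $b,\dots,b^{m-1}$ is diagonal or antidiagonal. All their entries therefore have modulus at least some $\mu=\mu(m)\in(0,1)$.

Let $W$ realize $L_m(\varepsilon)$. For small $\varepsilon$, it is not conjugate in $\Gamma_m$ to a power of $a$ or of $b$. Hence it is conjugate to
\[
 a^{k_1}b^{j_1}\cdots a^{k_s}b^{j_s},\qquad k_i\ne0,\quad 0<j_i<m,\quad 1\le s\le L_m(\varepsilon).
\]
The trace of this product at $(a(t),b)$ is a trigonometric polynomial $P(t)$. Its coefficient at the frequency $\sum_i|k_i|$ is a product of one entry from each $b^{j_i}$, so it has modulus at least $\mu^s$.

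The product lies within $\varepsilon$ of $1$ or of $-1$, and by continuity the sign does not depend on $t$. Thus $P$ stays within $2\varepsilon$ of a constant. It follows that $\mu^s\le2\varepsilon$, and so $L_m(\varepsilon)\gg_m\log(1/\varepsilon)$.
\end{proof}

\section{The obstruction for unrestricted pairs}

Yehuda obtains symmetries of order two from an arbitrary pair, by passing to $(a,bab^{-1})$. No substitution produces a symmetry of higher finite order.

\begin{proposition}\label{prop:barrier}
Let $v_j\in F_2$, $j\in\Z/m$, be words that do not all commute. Suppose that for all $A,B\in\SO(3)$ some rotation conjugates $v_j(A,B)$ to $v_{j+1}(A,B)$ for every $j$. Then $v_{j+2}=v_j$ for every $j$.
\end{proposition}

\begin{proof}
By Amitsur's theorem, two generic $2\times2$ matrices $X,Y$ over $\C$ generate a domain whose central localization $D$ is a division algebra of dimension four over its centre $Z$; see \cite[Chapter~3]{Rowen}. Put
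\[
 P_j=v_j(X,Y)/\tr v_j(X,Y)\in D.
\]
These elements are unchanged by rescaling $X$ or $Y$, and $\C^\times\SU(2)$ is Zariski dense in $M_2(\C)$. By the hypothesis, the linear system $RP_j=P_{j+1}R$ therefore has a non-zero solution over the field of rational functions in the entries of $X,Y$. The system is defined over $Z$, so it has a non-zero solution $R\in D$.

Since $F_2$ embeds in $\SO(3)$, the $P_j$ do not all commute, and so they generate $D$ over $Z$. Hence $R^m\in Z$, and the eigenvalues of $R$ are $\lambda$ and $\zeta\lambda$ with $\zeta^m=1$. If $\zeta=-1$, then $R^2\in Z$. Otherwise $\lambda=\tr R/(1+\zeta)$ lies in $Z$, and the singular element $R-\lambda$ of $D$ is zero. In both cases $P_{j+2}=P_j$, which gives $v_{j+2}=v_j$.
\end{proof}

\section{Application to single-qubit compilation}

As in \cite{Kuperberg}, the gate set is fixed, and the gates and the target can be read to any requested precision. We use the classical Solovay--Kitaev algorithm \cite{DN}, which reaches precision $2^{-N}$ with $O(N^4)$ gates in deterministic polynomial time.

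\subsection{From steps to approximations}

Let $K\ge4$ be an integer. A \emph{$K$-step of scale $t$} is an $\mathcal A$-word $s_t$ with
\[
 2^{-t}\le|s_t-1|\le2^{1-t+t/K}.
\]
The next lemma is a form of Kuperberg's zigzag method \cite[Section~4]{Kuperberg}. We prove it because we need the dependence on $K$.

\begin{lemma}\label{lem:zigzag}
Suppose that, for each integer $t\ge t_0\ge2$, a $K$-step of scale $t$ and length at most $S(t)$ can be computed in polynomial time, where $S$ is increasing. Then there is a polynomial-time compilation algorithm whose maximal output length $\ell(x)$, over precisions $N\le x$, satisfies
\begin{equation}\label{eq:recurrence}
 \ell(x)\le CK^4+2KS(x)+4K\,\ell(3x/K)\qquad(x\ge6K),
\end{equation}
and $\ell(x)\le CK^4$ for $x<6K$. Here $C$ depends only on $\mathcal A$ and $t_0$.
\end{lemma}

\begin{proof}
Suppose that $|e-1|\le|s-1|\le1$. As $y,z$ range over $\SU(2)$, the distance from $ysy^{-1}zs^{-1}z^{-1}$ to $1$ equals $|ysy^{-1}-zsz^{-1}|$. It takes every value in $[0,2|\im s|]$, an interval that contains $|e-1|$. Elements at equal distance from $1$ are conjugate, so we can solve
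\begin{equation}\label{eq:aim}
 e=ysy^{-1}zs^{-1}z^{-1}.
\end{equation}
Since $ysy^{-1}=1+y(s-1)y^{-1}$, moving $y$ and $z$ by at most $\theta$ changes the right side by at most $4\theta|s-1|$.

For $N<6K$ use the classical algorithm. Otherwise put $M=\lceil N/K\rceil$, and start with a word $V$ from a fixed $2^{-t_0}$-net. Given $|V-g|\le2^{-t}$ with $t<N$, solve \eqref{eq:aim} for $e=gV^{-1}$ and $s=s_t$. Compile $y,z$ recursively to $2M+4\le3N/K$ bits, and multiply $V$ on the left by the resulting word. The new error is at most
\[
 4\cdot2^{-2M-4}\cdot2^{1-t+M}=2^{-t-M-1}.
\]
So $t$ can be replaced by $t+M$, with room for rounding. At most $K$ rounds are needed, which proves \eqref{eq:recurrence}.

Equation \eqref{eq:aim} is solved by arithmetic operations and square roots. We skip a round if the error is already seen to be small enough, so $O(N)$ bits of working precision suffice. Let $D$ be the least integer with $N(3/K)^D<6K$. Then $K^D\le3^DN$ and $D=O(\log N)$, so the number of calls is $O((2K)^D)=O(6^DN)$, which is polynomial.
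\end{proof}

\subsection{Gate sets with a symmetry}

\begin{proof}[Proof of Theorem~\ref{thm:compile}(b)]
Choose coordinates with $R\in\C$, and let $\sigma$ be conjugation by $R$. Every dense subgroup of $\SU(2)$ contains a finitely generated dense subgroup. So there is a finite symmetric set $\mathcal B\subset\Lambda$ that generates a dense subgroup and is permuted by $\sigma$. Fix an $\mathcal A$-word for each element of $\mathcal B$. Then $\sigma$ acts letter by letter on $\mathcal B$-words, and $\Phi$ multiplies their length by at most $n$.

We set the size of a step by tuning its seed, as is done for the tribonacci recursion in \cite[Section~3.2]{BSZ}. Given a large $t$, define $k$ and $\beta_*>0$ by
\[
 n^k\le t<n^{k+1},\qquad 2|\im R|\,\beta_*^{n^k}=2^{1/2-t}.
\]
Then $\beta_*\in[2^{-n-1},3/4]$. The classical algorithm finds a $\mathcal B$-word $u$ of length $O(\log^4t)$ with
\[
 |\beta(u)|=\beta_*(1+\theta),\qquad|\theta|\le\tfrac14n^{-k}.
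\]
Put $v=\Phi^k(u)$ and $s_t=v\,\sigma(v)^{-1}$. This is a $\mathcal B$-word of length $O(t\log^4t)$ with value $[v,R]$. By Lemma~\ref{lem:normal} and Proposition~\ref{prop:power},
\[
 |s_t-1|=2^{1/2-t}(1+\theta)^{n^k}\in[2^{-t},2^{1-t}].
\]
So $s_t$ is a $K$-step for every $K$.

For large $N$, apply Lemma~\ref{lem:zigzag} with $K=\lceil\exp\sqrt{\log N}\rceil$, kept fixed throughout the recursion. Its depth $D$ is $O(\sqrt{\log N})$. For $i\le D$, the number $N_i=N(3/K)^i$ satisfies $N_i\ge1$ and $(4K)^iN_i=12^iN$. Iterating \eqref{eq:recurrence} gives
\[
 \ell(N)\ll\sum_{i=0}^D(4K)^i\bigl(K^4+KN_i\log^4N\bigr)
 \ll12^DK^4N\log^4N
 =N\exp\bigl(O(\sqrt{\log N})\bigr).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:arithmetic}
Let $\mathcal O\subset\R$ be a subring such that $\mathcal O/9\mathcal O$ is finite and $G=\SO_3(\mathcal O)$ is dense. If the image of $\Lambda$ in $\SO(3)$ contains a finite-index subgroup $G'$ of $G$, then the hypothesis of Theorem~\ref{thm:compile}{\rm(b)} holds with $n=3$.
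\end{proposition}

\begin{proof}
The matrix
\[
 Q=\frac13\begin{pmatrix}2&-1&2\\2&2&-1\\-1&2&2\end{pmatrix}
\]
is a rotation of order six whose square is a permutation matrix. So $3Q^k$ has integer entries for every $k$. Let $G(9)$ be the kernel of reduction modulo $9$ in $G$. It has finite index, and $Q^{-k}G(9)Q^k\subset G$. For each $k$, the elements $\gamma\in G(9)$ with $Q^{-k}\gamma Q^k\in G'$ thus form a subgroup of finite index. Consequently
\[
 G_0=\bigcap_{k=0}^5Q^kG'Q^{-k}
\]
has finite index in $G$. It is dense, since $\SO(3)$ is connected, and it is normalized by $Q$. The commutator subgroup of its preimage in $\SU(2)$ is dense, lies in $\Lambda$, and is normalized by a lift of $Q$.
\end{proof}

The Clifford$+T$ gates generate $\SO_3(\Z[1/\sqrt2])$ \cite{GS}, and the $V$-basis generates a subgroup of finite index in $\SO_3(\Z[1/5])$ \cite{LPS}. This proves the last sentence of Theorem~\ref{thm:compile}.

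\subsection{Arbitrary gate sets}

Here we start Yehuda's recursion from an unusually short seed. Call $\log_2(1/|g-1|)$ the \emph{depth} of $g$.

\begin{lemma}\label{lem:twosided}
There are words $y_\nu\in F_2$ of length at most $2^{\nu+2}$, and increasing integers $D_\nu\asymp x_0^\nu$ with $D_{\nu+1}\le3D_\nu$, with the following property. Let $p,q\in\SU(2)$ have the same sufficiently large depth $H$, and suppose that the angle between $\im p$ and $\im q$ lies in $[\pi/3,2\pi/3]$. Then $y_\nu(p,q)$ has depth $D_\nu(H+O(1))$, with an absolute implied constant.
\end{lemma}

\begin{proof}
In suitable coordinates $p,q=c+s\ii\pm t\jj$ with $s,t\asymp2^{-H}$. Take the words of \cite[Sections~3--5]{Yehuda}. It is shown there that
\[
 \im y_0=\bigl(8cst^2,\ 2ct(1-4s^2),\ 2st(3-4s^2-4t^2)\bigr),
\]
and that if $y_\nu$ has real part $\rho$ and imaginary part $(X,Y,Z)$, then
\[
 \im y_{\nu+1}=
 \begin{cases}(2\rho X,\,2XZ,\,-2XY),&\nu\text{ even},\\(-2YZ,\,2\rho Y,\,2XY),&\nu\text{ odd}.\end{cases}
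\]
The same multiplication gives the new real part as $1-2X^2$ or $1-2Y^2$, respectively.

Give the coordinates of $y_0$ the weights $(3,1,2)$, give $\rho$ weight zero, and add weights in products. The next triples are $(3,5,4)$ and $(9,5,8)$. By the induction of \cite[Section~5]{Yehuda}, the least weights $D_\nu=1,3,5,9,\dots$ obey the tribonacci recurrence.

Let $E_\nu$ be the maximum of $|H+w^{-1}\log_2|2\xi||$ over the three coordinates $\xi$ of $\im y_\nu$, where $w$ is the weight of $\xi$. Then $E_0=O(1)$. As long as $\rho\ge1/2$, the formulas above give $E_{\nu+1}\le E_\nu+1/D_{\nu+1}$. The series $\sum1/D_\nu$ converges. So for large $H$, induction gives $E_\nu=O(1)$ and $\rho\ge1/2$ for all $\nu$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compile}(a)]
Put $\kappa=1/\delta>1$ and fix $K\ge4$ with $4K(3/K)^\kappa\le1/2$.

By the Tits alternative \cite{Tits}, $\Lambda$ contains a non-abelian free group. For each $i$ it therefore has $2^i$ distinct elements of length $O(i)$, and two of them are within $O(2^{-i/3})$ of each other. Hence there are elements $g_1\in\Lambda\setminus\{1\}$ of arbitrarily large depth $H$ and length $O(H)$. One such word, with $H$ chosen below, is stored in the algorithm.

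Fix a finite $1/100$-net of words. After conjugation by a member of the net, any two imaginary parts make an angle in $[\pi/3,2\pi/3]$. Since $|[u,v]-1|=2|\im u\times\im v|$, repeated commutators with such conjugates of $g_1$ give words $g_j$, for $j\le24K$, of depth $j(H+O(1))$ and length $O_K(H)$. Apply Lemma~\ref{lem:twosided} to $g_j$ and a suitable conjugate of it. This gives words of
\[
 \text{depth }\ jD_\nu(H+O(1))\qquad\text{and length }\ O_K(2^\nu H).
\]

Given a large $t$, put $t'=t(1-1/(2K))$. Let $\nu$ be maximal with $t'/(HD_\nu)\ge8K$, and let $j=\lfloor t'/(HD_\nu)\rfloor$. Then $8K\le j<24K$. If $H$ is large in terms of $K$, the depth of the corresponding word lies within $t'/(4K)$ of $t'$, and hence in $[t-t/K,t]$. The word is thus a $K$-step of scale $t$. Since $2^\nu\asymp D_\nu^\kappa\le(t/H)^\kappa$, its length is at most
\[
 S(t)=C_KH^{1-\kappa}t^\kappa,
\]
with $C_K$ independent of $H$. Dividing \eqref{eq:recurrence} by $x^\kappa$ gives
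\[
 \frac{\ell(x)}{x^\kappa}\le o(1)+2KC_KH^{1-\kappa}+\frac12\cdot\frac{\ell(3x/K)}{(3x/K)^\kappa}.
\]
Therefore $\limsup\ell(x)/x^\kappa\le4KC_KH^{1-\kappa}$, and this is less than $\eta$ when $H$ is large enough.
\end{proof}

\begin{thebibliography}{YLC14}

\bibitem[BSZ26]{BSZ} A.~Bouland, V.~Shyaka and C.~Zhang, \emph{Breaking the cubic barrier for the inverse-free Solovay--Kitaev algorithm}, arXiv:2610.03655.

\bibitem[Cha65]{Chambers} W.~G. Chambers, \emph{Linear-network model for magnetic breakdown in two dimensions}, Phys. Rev. \textbf{140} (1965), A135--A143.

\bibitem[DN06]{DN} C.~M. Dawson and M.~A. Nielsen, \emph{The Solovay--Kitaev algorithm}, Quantum Inf. Comput. \textbf{6} (2006), 81--95.

\bibitem[Elk16]{Elkasapy} A.~Elkasapy, \emph{A new construction for the shortest non-trivial element in the lower central series}, arXiv:1610.09725.

\bibitem[ET15]{ET} A.~Elkasapy and A.~Thom, \emph{On the length of the shortest non-trivial element in the derived and the lower central series}, J. Group Theory \textbf{18} (2015), 793--804.

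\bibitem[GS13]{GS} B.~Giles and P.~Selinger, \emph{Remarks on Matsumoto and Amano's normal form for single-qubit Clifford$+T$ operators}, arXiv:1312.6584.

\bibitem[Gro05]{Grover} L.~K. Grover, \emph{Fixed-point quantum search}, Phys. Rev. Lett. \textbf{95} (2005), 150501.

\bibitem[Ker26]{Keren} D.~Keren, \emph{A unipotent witness: vanishing orders of word maps on $\SU(2)$ and lengths in the lower central series}, arXiv:2611.28382.

\bibitem[Kup23]{Kuperberg} G.~Kuperberg, \emph{Breaking the cubic barrier in the Solovay--Kitaev algorithm}, arXiv:2306.13158.

\bibitem[LPS87]{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak, \emph{Hecke operators and distributing points on $S^2$.~II}, Comm. Pure Appl. Math. \textbf{40} (1987), 401--420.

\bibitem[RG05]{RG} B.~W. Reichardt and L.~K. Grover, \emph{Quantum error correction of systematic errors using a quantum search framework}, arXiv:quant-ph/0506242.

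\bibitem[RS16]{RS} N.~J. Ross and P.~Selinger, \emph{Optimal ancilla-free Clifford$+T$ approximation of $z$-rotations}, Quantum Inf. Comput. \textbf{16} (2016), 901--953.

\bibitem[Row80]{Rowen} L.~H. Rowen, \emph{Polynomial Identities in Ring Theory}, Academic Press, 1980.

\bibitem[Tho13]{Thom} A.~Thom, \emph{Convergent sequences in discrete groups}, Canad. Math. Bull. \textbf{56} (2013), 424--433.

\bibitem[Tit72]{Tits} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem[TV11]{TV} B.~T. Torosov and N.~V. Vitanov, \emph{Smooth composite pulses for high-fidelity quantum information processing}, Phys. Rev. A \textbf{83} (2011), 053420.

\bibitem[Yeh26]{Yehuda} G.~Yehuda, \emph{Improved almost laws for $\SO(3)$}, arXiv:2607.15811.

\bibitem[YLC14]{YLC} T.~J. Yoder, G.~H. Low and I.~L. Chuang, \emph{Fixed-point quantum search with an optimal number of queries}, arXiv:1409.3305.

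\end{thebibliography}

\end{document}
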